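\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\arabic{section}}
\newcommand{\sect}[1]{\refstepcounter{section}\vskip.7cm\noindent\S\thesection. {\bf #1}\vskip.3cm\noindent}
\newcommand{\st}[1]{\vskip.25cm\noindent{\bf #1}.}
\newcommand{\GI}{\mathbb{G}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large Kempe chains and the limit of chromatic polynomials\\
on graphs of small codegree and on line graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent{\it Let $\GI$ be an infinite, quasi-transitive, amenable graph of maximum degree
$\Delta$, and let $W_r(\GI,q)$ be the reduced ground state degeneracy per site of its
$q$-state Potts antiferromagnet. We enlarge the known domain of analyticity of $W_r$ in
$1/q$ for two classes of graphs. If any two vertices have $o(\Delta)$ common neighbors, as in
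$\mathbb{Z}^d$ for large $d$, the domain contains $|q|>(\alpha+o(1))\Delta$, where
$\alpha=1.7632\ldots$ solves $\alpha\ln\alpha=1$. If $\GI$ is the line graph of a simple graph
of maximum degree $D$, it contains $|q|>(\frac{3+\sqrt5}{2}+o(1))D$. For a regular underlying
graph of large degree this radius is below $1.31\Delta$. The same radii bound the chromatic
zeros of all finite graphs in the two classes.}
\end{abstract}

\noindent{\small{\bf Keywords}: {\it Potts model, chromatic polynomials, Kempe chains}}

\sect{Introduction}
A configuration of the $q$-state Potts model gives one of $q$ colors to each vertex of a
graph. When the coupling is antiferromagnetic and the temperature is zero, only proper
colorings survive. The partition function of a finite graph $G$ is then its chromatic
polynomial $P_G(q)$, which is defined for all complex $q$.

On an infinite graph $\GI$ one studies the limit $W_r(\GI,q)$ of $q^{-1}P_G(q)^{1/|V(G)|}$
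along growing finite pieces $G$ of $\GI$. Following Kim and Enting \cite{KE}, Shrock and Tsai
\cite{ST} conjectured that this limit is analytic at $1/q=0$ on regular lattices. Procacci,
Scoppola and Gerasimov \cite{PSG} proved analyticity for $|q|>2e^3\Delta$ on every
quasi-transitive amenable graph of maximum degree $\Delta$. Ab\'ert and Hubai \cite{AH}
later treated all Benjamini--Schramm convergent sequences.

Any uniform bound on the zeros of $P_G$ gives a radius in this statement. Sokal \cite{So}
proved that the zeros lie in $|q|<7.97\Delta$. The constant was lowered to $6.91$ by
Fern\'andez and Procacci \cite{FP}, to $5.94$ by Jenssen, Patel and Regts \cite{JPR}, and to
$4.25$ by Bencs and Regts \cite{BR}. Two special classes have received attention. For large
girth, after \cite{JPR,FJP}, the constant of \cite{BR} is about $3.59$. For claw-free graphs,
which include line graphs, it is $3.81$ \cite{BR}, and Fialho and Procacci \cite{FiP} give
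values between $3$ and $3.81$ according to the local structure. No bound for all graphs can
have a constant below $1.59$, because of the complete bipartite graphs (see \cite{BR} and
\cite[footnote 4]{RS}).

In this paper we obtain the constant $1.7632\ldots$ for graphs of large degree and small
codegree. These include all graphs of large degree and girth at least five, and the
hypercubic lattices of high dimension. For line graphs of regular graphs of large degree we
obtain $1.3090\ldots$, which is below what is possible for general graphs. Both results are
asymptotic in the degree. We claim no improvement outside the two classes, or for lattices of
small degree.

The proofs do not sum a polymer expansion. We bound partition functions with forbidden colors
from above, in terms of the chromatic polynomial of the underlying graph, through linear
recursions in the spirit of the Kirkwood--Salsburg equations \cite{GK}. These are combined
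with an induction on ratios as in \cite{JPR,BR}. The main difficulty is that a sum over $q$
colors is not an average when $q$ is complex. We compare every color with a new one and expand
the difference along two-colored paths, or Kempe chains. The end of the chain then selects the
color.

Two ingredients come from earlier work. Changing the color seen by the neighbors of a vertex
one edge at a time is standard in proofs of spatial mixing for integer $q$ \cite{GMP,GKM}.
The number $\alpha$ appears there as a threshold for triangle-free graphs, and also in
\cite{LSS}, where $q$ is an integer and the temperature is complex. Lemma 6 below is a form of
the path identity of Heilmann and Lieb for matchings \cite{HL}. For edge colorings with
integer $q$, decay of correlations for $q\ge 3D$ is studied in \cite{CWZZ}.

Section 2 fixes the notation and states the main result (theorem 2). Sections 3 and 4 locate
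the chromatic zeros of finite graphs of small codegree (proposition 5) and of finite line
graphs (proposition 9). Section 5 takes the infinite volume limit.

\sect{Notation and the main result}
All graphs are simple. We write $G|_U$ for the subgraph induced by $U$, and
$(z)_n=z(z-1)\cdots(z-n+1)$. The {\it codegree} of a graph is the largest number of common
neighbors of two distinct vertices. The {\it line graph} $L(B)$ has the edges of $B$ as
vertices, two of them being adjacent when they share an end.

An infinite, connected, locally finite graph $\GI$ is {\it quasi-transitive} if its
automorphism group has finitely many vertex orbits. Finite vertex sets $V_N$ form a
{\it F\o lner sequence} if $|\partial V_N|/|V_N|\to0$, where $\partial V_N$ is the external
vertex boundary. The graph is {\it amenable} if it has such a sequence.

\st{Definition 1} {\it Given a F\o lner sequence, put
\begin{equation}\label{fN}
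f_N(q)=\frac1{|V_N|}\ln\Big(q^{-|V_N|}P_{\GI|_{V_N}}(q)\Big),
\end{equation}
with the branch that vanishes at $1/q=0$. When the limit exists, set
$W_r(\GI,q)=\exp\lim_N f_N(q)$.}
\vskip.2cm

Let $\alpha=1.7632\ldots$ be the solution of $\alpha\ln\alpha=1$.

\st{Theorem 2} {\it For every $\varepsilon>0$ there are $\delta>0$ and $D_0$ with the following
property. Let $\GI$ be an infinite, connected, locally finite, quasi-transitive, amenable
graph of one of the following two types.
\begin{itemize}
\item[(a)] $\GI$ has maximum degree $\Delta$ and codegree at most $\delta\Delta$. In this case
put $\rho=(\alpha+\varepsilon)\Delta$.
\item[(b)] $\GI$ is the line graph of a graph of maximum degree $D\ge D_0$. In this case put
$\rho=(\frac{3+\sqrt5}2+\varepsilon)D$.
\end{itemize}
Then, for $|q|>\rho$, the limit $W_r(\GI,q)$ exists, does not depend on the F\o lner sequence,
and is analytic in $1/q$. Moreover $|\ln W_r(\GI,q)|\le-\ln(1-\rho/|q|)$.}
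\vskip.2cm

The lattice $\mathbb{Z}^d$ has degree $2d$ and codegree $2$, so (a) applies to it for all large
$d$. The line graph of a $D$-regular graph has degree $\Delta=2D-2$, so (b) gives it a radius
below $1.31\Delta$ for large $D$. The proofs are effective, but we do not compute $\delta$ and
$D_0$, and we do not claim that the two constants are optimal.

\sect{Chain expansion for graphs of small codegree}
Fix $t>0$ with $te^t<1$, that is, $t<1/\alpha$. In this section the constants in $O(\cdot)$
depend only on $t$. We will choose a large number $\gamma$, and then a small number $\delta$.
Let $G$ be a finite graph with maximum degree at most $\Delta$ and codegree at most
$\delta\Delta$, where $\Delta\ge1/\delta$. Let $|q-1|\ge\Delta/t$ and put
\[
w=\frac1{q-1},\qquad \lambda=1+\frac1\gamma,\qquad \beta=\lambda|w|,\qquad b=1+\beta,\qquad
s=\beta b^\Delta .
\]
Since $\Delta s\le\lambda te^{\lambda t}$, we can take $\gamma$ so large that
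$\Delta s\le\theta:=(1+te^t)/2<1$.

A {\it diagram} $\Gamma$ on a set $U$ of vertices of $G$ consists of the following.
\begin{itemize}
\item The graph $G|_U$, whose vertices are called {\it sites}.
\item An ordered list of further vertices, called {\it apexes}, each marked {\it fresh} or
{\it free}.
\item A multiset of {\it links}, each joining an apex to a site or to an apex. Loops are
allowed.
\end{itemize}
We require that every site meet at most $\Delta$ edges and links in total. There is no such
restriction on apexes.

Suppose for a moment that $q$ is a large integer. Color the apexes at random in their order. A
free apex gets a uniform color. A fresh apex gets a uniform color among those not used by
earlier apexes. The sites get independent uniform colors. Let $\delta_{xy}$ be the indicator
that $x$ and $y$ have the same color, and define
\[
\chi_{xy}=q\delta_{xy}-1,\qquad \varphi_{xy}=1-w\chi_{xy}=(1+w)(1-\delta_{xy}),\qquad
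\av{F}_\Gamma=\mathbb{E}\Big[F\prod\varphi_{xy}\Big],
\]
where the product runs over all edges and links of $\Gamma$. The expectation of a product of
$\delta_{xy}$'s is either $0$ or a fixed power of $1/q$. So all the quantities below are
rational functions of $q$, with poles only at $0$, $1$ and $\infty$. This defines them for
complex $q$, and identities proved for large integers remain valid.

For a diagram without links, $\av1_\Gamma$ equals
\[
Z(U)=q^{-|U|}(1+w)^{|E(G|_U)|}P_{G|_U}(q).
\]
The {\it weight} of a diagram with $f$ free apexes and $l$ links is
\[
W(\Gamma)=|Z(U)|\,\gamma^{f}\,b^{l}.
\]

Let $a$ be an apex. If $y$ is a fresh apex later than $a$, then $\delta_{ay}=0$. If $y$ is a
site, or a free apex later than $a$, averaging over the color of $y$ gives
\begin{equation}\label{merge}
\av{q\delta_{ay}F}_\Gamma=\av{F|_{y=a}}_{\Gamma/ay}.
\end{equation}
Here $\Gamma/ay$ is obtained by removing $y$ and attaching its edges and links to $a$, as
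links. If $y$ is a free apex, then $W(\Gamma/ay)=W(\Gamma)/\gamma$.

Call $U$ {\it good} if the following hold for every diagram $\Gamma$ on $U$.
\begin{itemize}
\item[(A)] $Z(U)\ne0$, and $|Z(U\setminus\{u\})|\le\lambda|Z(U)|$ for every $u\in U$.
\item[(B)] $|\av1_\Gamma|\le W(\Gamma)$.
\item[(C)] $|\av{\chi_{ay}}_\Gamma|\le\lambda W(\Gamma)$ for every apex $a$ and every site or
apex $y\ne a$.
\end{itemize}
By (A), removing a site and creating at most $\Delta$ links multiplies the weight by at most
$\lambda b^\Delta$.

The first lemma estimates the effect of summing over the color of one vertex.

\st{Lemma 3} {\it Let $u\in U$, and suppose that all subsets of $U\setminus\{u\}$ are good. Let
$x_1,\dots,x_d$ be the neighbors of $u$ in $U$, and for an apex $a$ put
$\Pi_a=\prod_j\varphi_{ax_j}$. Let $\Gamma$ be a diagram on $U\setminus\{u\}$ in which each
$x_j$ meets at most $\Delta-1$ edges and links. Let $\Gamma+c$ be obtained by appending a free
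apex $c$. Then
\begin{equation}\label{fresh}
\big|\av{\Pi_c}_{\Gamma+c}-\av1_\Gamma\big|\le
\big[d\beta b^{d-1}-b^d+1+O(\gamma\delta)\big]W(\Gamma).
\end{equation}
If $\Gamma$ has no apex, the square bracket can be replaced by $O(\gamma\delta)$.}

\st{Proof} Append to $\Gamma$ a fresh apex $*$, and after it the free apex $c$. We call the
apexes of $\Gamma$ {\it old}. By telescoping,
\begin{equation}\label{Xj}
\av{\Pi_c}-\av1=-w\sum_{j=1}^dX_j,\qquad
X_j=\Big\langle\chi_{cx_j}\prod_{i<j}\varphi_{cx_i}\Big\rangle .
\end{equation}
Fix $j$ and write $x=x_j$. The average of $\chi_{cx}$ over the color of $c$ is zero, so
\[
X_j=\Big\langle\chi_{cx}\Big(\prod_{i<j}\varphi_{cx_i}-\prod_{i<j}\varphi_{*x_i}\Big)\Big\rangle .
\]
Put $\psi_z=q(\delta_{cz}-\delta_{*z})$. For any $z_1,\dots,z_n$ we have
\begin{equation}\label{tel}
\prod_i\varphi_{cz_i}-\prod_i\varphi_{*z_i}
=-w\sum_i\psi_{z_i}\prod_{h<i}\varphi_{cz_h}\prod_{h>i}\varphi_{*z_h}.
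\end{equation}
Thus $X_j$ is $-w$ times a sum of $j-1$ terms of the form $\av{\chi_{cx}\psi_y}_{\Gamma'}$,
where $y=x_i$ for some $i<j$ and $\Gamma'$ has $j-2$ new links. For any term of this form put
$W^\circ=W(\Gamma')/\gamma$. This is the weight without the factor due to $c$.

Suppose that $y$ is a site different from $x$ and linked to neither $*$ nor $c$. Averaging over
the color of $y$ removes $y$ and produces the left side of (\ref{tel}), where the $z_i$ are the
other ends of its edges and links. So the term equals $-w$ times a sum of at most $\Delta$
terms of the same form, each with $W^\circ$ multiplied by at most $\lambda b^\Delta$. We repeat
this step as long as possible. The process is finite, because each step removes a site. It
stops in one of three ways.

(i) {\it $y$ is an old apex.} Then $\delta_{*y}=0$, and (\ref{merge}) merges $c$ into $y$. By
(C), the term is at most $\lambda W^\circ$ in modulus.

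(ii) {\it $y\neq x$ is a site linked to $*$ or $c$.} Apply (\ref{merge}) and (C) to each of the
two parts of $\psi_y$. The term is at most $2\lambda^2b^\Delta\gamma W^\circ=O(\gamma)W^\circ$.

(iii) {\it $y=x$.} Here $\chi_{cx}\psi_x=(q-1)q\delta_{cx}-\chi_{c*}\,q\delta_{*x}$. By
(\ref{merge}), (B) and (C), the term is at most $O(\gamma/|w|)W^\circ$.

A term reached after $\ell$ uses of (\ref{tel}) is indexed by a chain
$y_0=u,y_1,\dots,y_\ell=y$. The modulus of its coefficient, multiplied by its $W^\circ$, is at
most
\[
|w|b^{j-2}s^{\ell-1}W(\Gamma)\le s^\ell\,W(\Gamma).
\]
For fixed $y_1$ the chains form a tree with at most $\Delta$ branches at each node. Since
$\Delta s\le1$, the sum of $s^{\ell-1}$ over its leaves is at most $1$. Hence the terms of type
(i) contribute at most $(j-1)\beta b^{j-2}W(\Gamma)$ to $|X_j|$. There are no such terms if
$\Gamma$ has no apex.

In case (ii), the link at $y_\ell$ comes from an edge between $y_\ell$ and some $y_i$ with
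$i\le\ell-2$. So $y_\ell$ is a common neighbor of $y_i$ and $y_{\ell-1}$, and there are at most
$(\ell-1)\delta\Delta^\ell$ such chains. In case (iii) we have $\ell\ge2$, and $y_{\ell-1}$ is
a common neighbor of the distinct vertices $y_{\ell-2}$ and $x$. There are at most
$\delta\Delta^{\ell-1}$ such chains. Since $s/|w|=O(1)$, these two cases contribute at most
\[
\sum_{\ell\ge2}\Big[O(\gamma)(\ell-1)\delta\theta^\ell
+O(\gamma)\frac{s}{|w|}\delta\theta^{\ell-1}\Big]W(\Gamma)=O(\gamma\delta)W(\Gamma).
\]
To finish, insert these bounds in (\ref{Xj}) and use $d|w|\le1$, $|w|\le\beta$ and
\[
\sum_{j=1}^d(j-1)\beta^2b^{j-2}=d\beta b^{d-1}-b^d+1.\qquad\square
\]

\st{Lemma 4} {\it If $\gamma$ is large enough in terms of $t$, and $\delta$ is small enough in
terms of $t$ and $\gamma$, then every set $U$ is good.}

\st{Proof} We use induction on $|U|$. Property (A) is trivial for $U=\emptyset$. For $u\in U$,
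apply lemma 3 to the diagram on $U\setminus\{u\}$ without apexes. Then $\av{\Pi_c}=Z(U)$, so
$Z(U)=(1+O(\gamma\delta))Z(U\setminus\{u\})$. This gives (A) when $\delta$ is small.

We prove (B) and (C) together, by induction on the number of links. Property (B) is clear if
there is no link. It is also clear if there is a loop, since then $\av1_\Gamma=0$. Otherwise
let $\Gamma'$ be obtained by removing a link $ay$. Then
\[
|\av1_\Gamma|=|\av1_{\Gamma'}-w\av{\chi_{ay}}_{\Gamma'}|\le bW(\Gamma')=W(\Gamma).
\]

For (C), first let $y$ be an apex. If the later of $a$ and $y$ is fresh, then $\chi_{ay}=-1$.
If it is free, (\ref{merge}) and (B) give the bound $(1+1/\gamma)W(\Gamma)$. If $y$ is a site
linked to $a$, then $\av{\chi_{ay}}_\Gamma=-\av1_\Gamma$.

There remains a site $y=u$ that is not linked to $a$. Let $u$ have $d$ neighbors in $U$ and
links to $a_1,\dots,a_k$, so that $d+k\le\Delta$. Let $\Gamma_0$ be $\Gamma$ with $u$ and its
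links deleted. By (A),
\begin{equation}\label{W0}
|1+w|^kW(\Gamma_0)\le\lambda W(\Gamma).
\end{equation}
Put $\Theta=\prod_i(1-\delta_{aa_i})$ and $\Theta_i=\prod_{h<i}(1-\delta_{a_ia_h})$. Since
$\prod_i(1-\delta_{ua_i})=1-\sum_i\delta_{ua_i}\Theta_i$, averaging over the color of $u$ gives
\begin{equation}\label{source}
\av{\chi_{au}}_\Gamma=(1+w)^k\Big[\av{\Pi_a\Theta}_{\Gamma_0}-\av{\Pi_c}_{\Gamma_0+c}
+\frac1q\sum_{i=1}^k\av{\Pi_{a_i}\Theta_i}_{\Gamma_0}\Big].
\end{equation}

The factors $\Theta$ and $\Theta_i$ have little effect. Let $\Gamma'$ be any diagram on
$U\setminus\{u\}$, and let $F$ be a product of $r\le\Delta$ factors $1-\delta_{a'a''}$ on
apexes. Consider its last factor. If $a'=a''$, then $F=0$. Otherwise $\delta_{a'a''}$ either
vanishes or, by (\ref{merge}), gives $1/q$ times a diagram of weight $W(\Gamma')/\gamma$.
Induction on $r$ gives
\[
|\av F_{\Gamma'}|\le\Big(1+\frac1{\gamma|q|}\Big)^rW(\Gamma')=(1+O(1/\gamma))W(\Gamma').
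\]
If $a'\ne a''$ in every factor, telescoping also gives
$|\av{F-1}_{\Gamma'}|\le O(1/\gamma)W(\Gamma')$. We apply these bounds with $\Pi_a$ or
$\Pi_{a_i}$ regarded as $d$ further links.

Next, adding the links of $\Pi_a$ one at a time and using (C) gives
\[
|\av{\Pi_a}_{\Gamma_0}-\av1_{\Gamma_0}|\le(b^d-1)W(\Gamma_0).
\]
Together with (\ref{fresh}), this bounds the square bracket in (\ref{source}) by $W(\Gamma_0)$
times
\[
d\beta b^{d-1}+\frac{k}{|q|}b^d+O(1/\gamma)+O(\gamma\delta)\le te^t+O(1/\gamma)+O(\gamma\delta).
\]
Here we used $(d+k)|w|\le t$, $1/|q|\le|w|/(1-|w|)$ and $|w|\le\delta$. Since $te^t<1$, the
right side is at most $1$ for large $\gamma$ and small $\delta$. Now (C) follows from
(\ref{W0}). $\square$

\st{Proposition 5} {\it For every $\varepsilon>0$ there is $\delta>0$ such that the following
holds for $\Delta\ge1/\delta$. If a finite graph $G$ has maximum degree at most $\Delta$ and
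codegree at most $\delta\Delta$, then $P_G(q)\ne0$ for $|q|\ge(\alpha+\varepsilon)\Delta$.}

\st{Proof} Take $1/t=\alpha+\varepsilon/2$, and take $\delta\le\varepsilon/2$ as in lemma 4.
Then $|q-1|\ge\Delta/t$, and (A) applies to the whole vertex set. $\square$

\sect{Chain expansion for line graphs}
Let $\tau=(3-\sqrt5)/2$, so that $\tau=(1-\tau)^2$ and $1/\tau=(3+\sqrt5)/2$. Fix $0<t<\tau$,
and fix $\lambda\in(1,1.01]$ with $\lambda t<\tau$. In this section the constants in
$O(\cdot)$ depend only on $t$ and $\lambda$. Let $B$ be a finite graph of maximum degree at
most $D$, and let $Q=|q|\ge D/t$.

A {\it state} $\Sigma$ consists of a spanning subgraph $H$ of $B$ and vertex sets
$S_1,\dots,S_r$. We say that color $i$ is {\it blocked} at the vertices of $S_i$, and we put
$S_i=\emptyset$ for $i>r$. Let $n_v$ be the degree of $v$ in $H$, and let $k_v$ be the number
of colors blocked at $v$. We require $n_v+k_v\le D$, and we call $v$ {\it open} if
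$n_v+k_v<D$.

For a large integer $q$, let $[F]_\Sigma$ be the sum of $F$ over the proper edge colorings of
$H$ in which no edge of color $i$ meets $S_i$. Let $J_i(v)$ be the indicator that color $i$ is
neither blocked nor used at $v$. Then
\[
\sum_iJ_i(v)=a_v:=q-n_v-k_v,\qquad\text{and we put}\quad Y_i(v)=J_i(v)-\frac{a_v}q .
\]
The colors that are blocked nowhere play symmetric roles. So the sums below are polynomials in
$q$ and $1/q$, and we extend them to complex $q$ as before. We also write
\[
x_v=\frac{n_v}Q,\qquad y_v=\frac{k_v}Q,\qquad \kappa_v=\frac{|a_v|}{Q-n_v-k_v}.
\]

Define
\[
R(H)=\frac{q^{|E(H)|}P_{L(H)}(q)}{\prod_v(q)_{n_v}},\qquad
g(n,k)=|(q-k)_n|\frac{(Q)_n}{(Q-k)_n},
\]
and give the state the {\it weight}
\[
W(\Sigma)=|R(H)|\,Q^{-|E(H)|}\prod_vg(n_v,k_v).
\]
If no color is blocked, then $W(\Sigma)=|P_{L(H)}(q)|$. Let $\kappa=|q-n-k|/(Q-n-k)$. Since
$|q-k|\ge Q-k$, we have
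\begin{equation}\label{g}
\frac{g(n,k+1)}{g(n,k)}=\kappa\frac{Q-k}{|q-k|}\le\kappa,\qquad
\frac{g(n-1,k+1)}{g(n,k)}\le\frac1{Q-n},\qquad
\frac{g(n+1,k)}{g(n,k)}=\kappa(Q-n).
\end{equation}

Call $H$ {\it good} if the following hold for every state $\Sigma$ on $H$.
\begin{itemize}
\item[(A)] $R(H)\ne0$, and $|R(H-e)|\le\lambda|R(H)|$ for every edge $e$ of $H$.
\item[(B)] $|[1]_\Sigma|\le W(\Sigma)$.
\item[(C)] $|[Y_i(v)]_\Sigma|\le\tau\kappa_vW(\Sigma)$ whenever $v$ is open and $v\notin S_i$.
\end{itemize}

Let $u$ be an open vertex, and let $i\ne *$ be colors with $S_*=\emptyset$. Let ${\cal P}_i$ be
the set of paths of $H$ that start at $u$ and meet $S_i$ exactly at their last vertex. If
$u\in S_i$, it contains only the path of length $0$. For $P\in{\cal P}_i$, let $\Sigma_P$ be the
state obtained by deleting the edges of $P$ and adding the vertices of $P$ to both $S_i$ and
$S_*$. This raises $n_u+k_u$ by one, and leaves $n_v+k_v$ unchanged for $v\ne u$. We write
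$|P|$ for the number of edges of $P$.

\st{Lemma 6} {\it Let $v\ne u$, and let $F$ be a function of $J_i(v)+J_*(v)$ and of $J_h(v)$ for
some third color $h$. Then
\begin{equation}\label{kempe}
\big[(J_i(u)-J_*(u))F\big]_\Sigma=\sum_{P\in{\cal P}_i}(-1)^{|P|+1}[F]_{\Sigma_P}.
\end{equation}
If all spanning subgraphs of $H$ are good, then $W(\Sigma_P)\le\kappa_u\,p(P)\,W(\Sigma)$, where
\[
p(P)=\prod_{zz'\in E(P)}\frac{\lambda Q}{(Q-n_z)(Q-n_{z'})}.
\]}

\st{Proof} The identity is immediate if $u\in S_i$. Otherwise only colorings that use exactly
one of $i$ and $*$ at $u$ contribute. In such a coloring, the component of $u$ in the colors
$i$ and $*$ is a path $P$ starting at $u$. If $P$ avoids $S_i$, exchanging the two colors on
$P$ preserves $F$ and changes the sign of $J_i(u)-J_*(u)$. These colorings cancel in pairs.

If $P$ meets $S_i$, it does so only at its last vertex, and its last edge has color $*$. This
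determines the colors on $P$ and gives the sign. The remaining edges carry an arbitrary
coloring of $\Sigma_P$, with the same value of $F$. This proves (\ref{kempe}).

To pass from $\Sigma$ to $\Sigma_P$, replace each edge of $P$ by one block at each of its ends,
and add one more block at $u$. The bound on the weight follows from (A) and (\ref{g}). $\square$
\vskip.2cm

We need three estimates for these path weights. Put $s=\lambda Q/(Q-D)^2$. Then
\[
p(P)\le s^{|P|},\qquad Ds\le\theta:=\frac{\lambda t}{(1-t)^2}<1.
\]
No path of ${\cal P}_i$ extends another, so
\begin{equation}\label{one}
\sum_{P\in{\cal P}_i}p(P)\le1 .
\end{equation}
At most $D^{\ell-1}$ paths of length $\ell$ join two given distinct vertices $u$ and $z$, so
\begin{equation}\label{two}
\sum_{P:\,u\to z}p(P)\le\frac s{1-\theta}=O(1/D).
\end{equation}
Finally,
\begin{equation}\label{three}
\sum_{i\le r}\ \sum_{P\in{\cal P}_i}p(P)\le\tau Q(1-x_u).
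\end{equation}
To prove (\ref{three}), put $\xi_z=\lambda x_z$ and $\nu_z=1-\xi_z$, so that
$\xi_z+y_z\le\tau$. Let $M_L(z)$ be the sum, over walks from $z$ of length at most $L$, of the
value of $y$ at the last vertex times the product of $\lambda/(Q\nu_{z'}\nu_{z''})$ over the
steps $z'z''$. The left side of (\ref{three}) is at most $Q\sup_LM_L(u)$. Starting from
$M_{-1}=0$, suppose that $M_{L-1}\le\tau\nu$ at every vertex. Then
$M_L(z)\le y_z+\tau\xi_z/\nu_z$. This is at most $\tau\nu_z$, because
\[
\tau(\nu_z^2-\xi_z)=(\tau-\xi_z)(1-\tau\xi_z)\ge y_z\nu_z .
\]
So $M_L(u)\le\tau\nu_u\le\tau(1-x_u)$ for all $L$, as required.

\st{Lemma 7} {\it Suppose that all spanning subgraphs of $H$ are good. Let $u\ne v$ be open
vertices of a state $\Sigma$ on $H$, and let $K=\sum_i[Y_i(u)Y_i(v)]_\Sigma$, the sum being over
all $q$ colors. Then
\begin{equation}\label{K}
|K|\le Q\kappa_u\kappa_vW(\Sigma)\big[\tau^2(1-x_u)+y_v(1-x_v-y_v)+O(1/D)\big].
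\end{equation}
If no color is blocked, the square bracket can be replaced by $O(1/D)$.}

\st{Proof} Let $*=r+1$ and $\circ=r+2$. Put
\begin{gather*}
F_i=Y_i(v)+J_*(v)-J_\circ(v),\\
T=\big[(J_\circ(u)-J_*(u))J_\circ(v)\big]_\Sigma=\big[Y_*(u)(Y_*(v)-Y_\circ(v))\big]_\Sigma .
\end{gather*}
The two expressions for $T$ agree by the symmetry between $*$ and $\circ$. Since
$\sum_iY_i=0$ at each vertex, the sum of $[(J_i(u)-J_*(u))F_i]_\Sigma$ over all colors $i$ is
$K-qT$. The term $i=*$ is zero, and the term $i=\circ$ is $-T$. The terms $i>r+2$ vanish by the
symmetry between $i$ and $*$. By lemma 6,
\begin{equation}\label{Kid}
K=(q-1)T+\sum_{i\le r}\ \sum_{P\in{\cal P}_i}(-1)^{|P|+1}[F_i]_{\Sigma_P}.
\end{equation}

The factor $J_\circ(v)$ in $T$ amounts to blocking $\circ$ at $v$, which multiplies the weight
by at most $\kappa_v$. Lemma 6 for the colors $\circ$ and $*$, with (B) and (\ref{two}), gives
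$|T|\le O(1/D)\kappa_u\kappa_vW(\Sigma)$. This settles the case in which no color is blocked.

Now fix $i\le r$ and $P\in{\cal P}_i$. The vertex $v$ is still open in $\Sigma_P$, with the same
$a_v$ and $\kappa_v$. If $v\in P$, then $F_i=-a_v/q-J_\circ(v)$ in $\Sigma_P$, so
\[
|[F_i]_{\Sigma_P}|\le2\kappa_vW(\Sigma_P).
\]
If $v\notin P$, apply lemma 6 in $\Sigma_P$ to the colors $*$ and $\circ$, starting from $v$.
Its paths end on $P$, so (\ref{two}) gives
\[
\big|[J_*(v)-J_\circ(v)]_{\Sigma_P}\big|\le O(1/D)(|P|+1)\kappa_vW(\Sigma_P).
\]
Each path belongs to ${\cal P}_i$ for at most $D\le Q$ colors $i$. At most $\ell D^{\ell-1}$
paths of length $\ell$ from $u$ pass through $v$. Hence these two bounds contribute to
(\ref{Kid}) at most
\[
Q\kappa_u\kappa_vW(\Sigma)\,O(1/D)\sum_{\ell\ge0}(\ell+1)\theta^\ell
=Q\kappa_u\kappa_vW(\Sigma)\,O(1/D).
\]

It remains to sum $[Y_i(v)]_{\Sigma_P}$ over the paths that avoid $v$. For the colors with
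$v\notin S_i$, property (C) and (\ref{three}) give the first term of (\ref{K}). For the $k_v$
colors with $v\in S_i$, the function $Y_i(v)$ is the constant $-a_v/q$, of modulus
$\kappa_v(1-x_v-y_v)$. For these, (B) and (\ref{one}) give the second term. $\square$

\st{Lemma 8} {\it If $D$ is large enough, every spanning subgraph $H$ of $B$ is good.}

\st{Proof} We use induction on the number of edges. If there are none, then $R(H)=1$. For any
state on $H-e$ in which the ends $u,v$ of $e$ are open, we have
\begin{equation}\label{edge}
\sum_i[J_i(u)J_i(v)]=K+\frac{a_ua_v}q[1].
\end{equation}
The left side counts the colorings with $e$ restored. When no color is blocked, lemma 7 and
the bound $Q\kappa_u\kappa_v=O(|a_ua_v/q|)$ give
\[
\frac{R(H)}{R(H-e)}=\frac{qP_{L(H)}(q)}{a_ua_vP_{L(H-e)}(q)}=1+O(1/D).
\]
This proves (A) for large $D$.

Property (B) is an equality when no color is blocked. Assume (B) for a state $\Sigma$ on $H$,
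and let $v\notin S_i$ be open. Let $\Sigma^+$ be obtained by blocking $i$ at $v$. We prove (B)
for $\Sigma^+$ and (C) for $\Sigma$, $i$, $v$. This suffices, by induction on the number of
blocks. Write
\[
Z=[1]_\Sigma,\qquad Z^+=[1]_{\Sigma^+}=[J_i(v)]_\Sigma,\qquad W^+=W(\Sigma^+).
\]
Then $Z=Z^++\sum_eX_e$, where $e=uv$ runs over the edges of $H$ at $v$, and $X_e$ counts the
colorings of $\Sigma$ in which $e$ has color $i$. We claim that
\begin{equation}\label{claim}
|a_vX_e-Z^+|\le\max\{W^+,|Z^+|\}.
\end{equation}

If $u\in S_i$, then $X_e=0$ and the claim is trivial. Otherwise let $\Sigma'$ be $\Sigma^+$ with
$e$ deleted. Both $u$ and $v$ are open in $\Sigma'$, and $a_v$ is the same in $\Sigma'$ as in
$\Sigma$. Until the claim is proved, $x$, $y$, $\kappa$ and $K$ refer to $\Sigma'$. Since
$X_e=[J_i(u)]_{\Sigma'}$, identity (\ref{edge}) gives
\[
a_vX_e-Z^+=a_v[Y_i(u)]_{\Sigma'}-K .
\]
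By (C) and lemma 7,
\[
|a_vX_e-Z^+|\le Q\kappa_u\kappa_vW(\Sigma')
\big[(\tau+y_v)(1-x_v-y_v)+\tau^2(1-x_u)+O(1/D)\big].
\]
On the other hand, (A) and (\ref{g}) give
\[
W^+\ge\lambda^{-1}Q\kappa_u\kappa_vW(\Sigma')(1-x_u)(1-x_v).
\]
Since $\lambda\le1.01$, the claim follows for large $D$ once we check that
\[
(1-x_u)(1-x_v-\tau^2)-(\tau+y_v)(1-x_v-y_v)\ge\frac1{20}
\]
for $x_u\le\tau$ and $x_v+y_v\le\tau$. The left side is smallest at $x_u=\tau$, and it is affine
in $x_v\in[0,\tau-y_v]$. At $x_v=\tau-y_v$ it equals
\[
(1-\tau)(1-2\tau-\tau^2)=0.0557\ldots
\]
At $x_v=0$ it is at least
\[
(1-\tau)(1-\tau^2)-\tfrac14(1+\tau)^2=0.0504\ldots
\]
This proves (\ref{claim}).

From now on the parameters refer to $\Sigma$. Summing (\ref{claim}) over $e$ and using
$a_v+n_v=q-k_v$, we obtain
\begin{equation}\label{last}
|(q-k_v)Z^+-a_vZ|\le n_v\max\{W^+,|Z^+|\}.
\end{equation}
If $|Z^+|>W^+$, then (\ref{last}) and (\ref{g}) give
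\[
|Z^+|\le\frac{|a_v|\,W(\Sigma)}{|q-k_v|-n_v}
\le\frac{|a_v|}{|q-k_v|}\,\frac{Q-k_v}{Q-k_v-n_v}\,W(\Sigma)=W^+,
\]
a contradiction. So (B) holds for $\Sigma^+$. Then (\ref{last}) yields
\[
Q\,|[Y_i(v)]_\Sigma|=|qZ^+-a_vZ|\le(n_v+k_v)W^+\le\tau Q\kappa_vW(\Sigma),
\]
which is (C). $\square$

\st{Proposition 9} {\it For every $\varepsilon>0$ there is $D_0$ such that the following holds
for $D\ge D_0$. If a finite graph $B$ has maximum degree at most $D$, then $P_{L(B)}(q)\ne0$
for $|q|\ge(\frac{3+\sqrt5}2+\varepsilon)D$.}

\st{Proof} Take $1/t=1/\tau+\varepsilon$ in lemma 8, and apply (A) to $H=B$. $\square$

\sect{The infinite volume limit: proof of theorem 2}
We use the following statement from \cite[theorem 2 and its proof]{PSG}. If $\GI$ is infinite,
connected, quasi-transitive and amenable, with finite maximum degree $\Delta$, then the
functions (\ref{fN}) converge for $|q|>2e^3\Delta$, and their limit does not depend on the
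F\o lner sequence.

Choose $\delta$ as in proposition 5 and $D_0$ as in proposition 9. In case (a), the codegree of
$\GI$ is at least $1$, so $\Delta\ge1/\delta$. The bounds on degree and codegree pass to induced
subgraphs. In case (b), each $\GI|_{V_N}$ is the line graph of a finite graph of maximum degree
at most $D$. So in both cases all the zeros $q_j$ of the monic polynomial $P_{\GI|_{V_N}}$
satisfy $|q_j|<\rho$. Therefore
\[
f_N(q)=\frac1{|V_N|}\sum_{j=1}^{|V_N|}\ln\Big(1-\frac{q_j}q\Big)
\]
is analytic in $1/q$ on the disk $|1/q|<1/\rho$. On this disk it satisfies
\[
|f_N(q)|\le-\ln\Big(1-\frac\rho{|q|}\Big)
\]
for every $N$.

The sequence $f_N$ is thus locally bounded on the disk, and it converges in a neighborhood of
the center. By Vitali's theorem it converges locally uniformly on the whole disk. The limit is
analytic and obeys the same bound. The limits along two F\o lner sequences agree near $1/q=0$,
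hence on the whole disk. Taking the exponential completes the proof. $\square$

\end{document}
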